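# Efficiency at maximum power of multilevel quantum Otto engines under adiabatic deformation of potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a finite-time quantum Otto engine whose trap changes shape along the adiabatic strokes, keeping all energy levels. In a two-level truncation, the efficiency at maximum power is $\eta^*=\eta_C/2+\eta_C^2/8+O(\eta_C^3)$ for any two shapes. We prove that in the full model this law fails already at first order. For two fixed, different shapes with a common first excited multiplet,

$$\eta^*=\frac{a-1}{2a}\,\eta_C+O\!\left(\frac{\eta_C}{|\ln\eta_C|}\right),$$

where $a$ is the lowest energy, in units of the first gap, at which the two spectra differ. A harmonic trap deformed into a box thus gives $\eta_C/4$. The coefficient does not depend on the size of the mismatch and, for finitely many levels, it persists under general relaxation kinetics. We also obtain the maximum power and its fluctuations. A deformation adapted to the bath temperatures has the opposite effect. With five or more distinct levels, it can raise the power and efficiency of any undeformed engine while lowering its fluctuations.

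PACS number(s): 05.70.Ln

## I. Introduction

A microscopic heat engine is judged by its power, its efficiency and the steadiness of its output, and these three requirements compete [1]. In a quantum engine all three depend on the discrete spectrum of the working substance. Since a trapping potential controls that spectrum, the shape of the trap is a natural design parameter.

The standard benchmark is the efficiency at maximum power $\eta^*$, to be compared with the Carnot value $\eta_C=1-T_c/T_h$ [2]. Engines with tightly coupled heat and work flows and a left-right symmetry obey [3,4]

$$\eta^*=\frac{\eta_C}{2}+\frac{\eta_C^2}{8}+O(\eta_C^3).\tag{1}$$

Without tight coupling, linear response gives a smaller, model-dependent coefficient [3]. The optimum can also lie outside linear response [5], and constrained optimization of a quantum dot gives the linear coefficients $0$, $1/2$ and $1$ [6].

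Otto cycles in which all gaps are rescaled by one factor are tightly coupled and have been studied extensively [7–10]. A change of shape shifts the levels unevenly, which can alter the efficiency and even the mode of operation [11,12]. Li *et al.* [13] (see also [14]) analyzed such a deformation in finite time. Retaining the two lowest levels, they found gains in efficiency and stability, and they recovered Eq. (1) for every pair of shapes.

Less is known beyond two levels. Free optimization of both spectra was found numerically to lead back to a single gap [15]. Lee *et al.* [16] observed numerically that a three-level engine with one level held fixed has a linear coefficient different from $1/2$, and they left the multilevel problem open. Damas *et al.* [10] treated the effect of weak distortions on fluctuations perturbatively. Two questions remain. What replaces Eq. (1) when all levels are kept? Can a deformation achieve anything that retuning the frequencies cannot?

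In this paper we answer both. We determine the maximum-power state of the full engine near equilibrium and show that one spectral ratio fixes the linear coefficient of $\eta^*$. We also find the most powerful cold spectrum for a given hot trap, and we show that no undeformed engine with five distinct levels is optimal in the trade-off among power, efficiency and stability.

## II. Quantum heat engine

We set $\hbar=k_B=1$. The index $n=0,1,2,\dots$ labels the eigenstates of the working substance that are followed along the adiabatic strokes. For an ideal gas, $n$ is a configuration of occupation numbers. The energies in the hot and cold traps, measured from a common nondegenerate ground state, are

$$E_n^h=\omega_h h_n,\qquad E_n^c=\omega_c c_n,\qquad h_0=c_0=0,\qquad \min_{n\ge1}h_n=\min_{n\ge1}c_n=1.\tag{2}$$

The frequencies $\omega_{h,c}$ are the first gaps, and the sequences $h$ and $c$ describe the *shapes*. The engine is undeformed if $h=c$.

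There may be finitely or infinitely many levels. We assume that the partition functions are finite at all temperatures, and that each of $h_n$, $c_n$ is bounded by a fixed polynomial in the other. This includes the separable power-law traps of Ref. [13], whose single-particle energies are proportional to $\sum_k i_k^{\theta}$ with integers $i_k\ge1$. Here $\theta=1$ is a harmonic trap and $\theta=2$ is a box.

The cycle consists of a hot isochore $A\to B$ of duration $\tau_h$, an adiabatic stroke $B\to C$, a cold isochore $C\to D$ of duration $\tau_c$, and an adiabatic stroke $D\to A$. The adiabatic strokes preserve the populations and take a fixed total time $\tau_{adi}>0$, so the period is $\tau_{cyc}=\tau_h+\tau_c+\tau_{adi}$. With $x=\omega_h/T_h$ and $y=\omega_c/T_c$, the two Gibbs distributions are

$$p_n=e^{-xh_n}/Z_h,\qquad q_n=e^{-yc_n}/Z_c.\tag{3}$$

The populations $r$ relax according to

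$$\dot r=-\Sigma_h(r-p)\ \ \text{(hot isochore)},\qquad \dot r=-\Sigma_c(r-q)\ \ \text{(cold isochore)}.\tag{4}$$

This reproduces the exponential relaxation of the energy used in Ref. [13]. More general kinetics are considered at the end of Sec. V.

## III. General expressions for performance parameters

Let $\Delta_n=E_n^h-E_n^c$, and define

$$Q=\sum_nE_n^h(p_n-q_n),\qquad W=\sum_n\Delta_n(p_n-q_n),\qquad V=\mathrm{Var}_p\Delta+\mathrm{Var}_q\Delta.\tag{5}$$

These are the heat input, the work and the work variance for complete thermalization. In the finite-time limit cycle (see Appendix A),

$$\langle q_h\rangle=\mathcal GQ,\qquad \langle w\rangle=\mathcal GW,\qquad \langle\delta^2w\rangle=\mathcal GV+\mathcal G_2W^2.\tag{6}$$

Here $\langle\delta^2w\rangle$ is the long-time variance of the work per cycle, including correlations between cycles. With $\kappa_\alpha=1-e^{-\Sigma_\alpha\tau_\alpha}$,

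$$\mathcal G=\left(\frac1{\kappa_h}+\frac1{\kappa_c}-1\right)^{-1},\qquad \mathcal G_2=\mathcal G^3\left(\frac{1-\kappa_h}{\kappa_h^2}+\frac{1-\kappa_c}{\kappa_c^2}\right).\tag{7}$$

The efficiency is $\eta=W/Q$ and the power is $\mathcal P=\mathcal GW/\tau_{cyc}$. The contact times therefore decouple from the optimization of the spectra, and maximum power means maximum $W$.

We shall use the decomposition

$$W=\eta_CQ-T_cJ,\qquad J=\sum_n(yc_n-xh_n)(p_n-q_n)=\sum_n(p_n-q_n)\ln\frac{p_n}{q_n},\tag{8}$$

in which $J\ge0$ is the entropy production for complete thermalization.

## IV. Performance and stability of a multilevel machine

A two-level system has one gap in each trap, so a change of its shape is equivalent to a change of frequency. A deformation is a separate resource only if it outperforms the undeformed engine with freely chosen frequency. To make this comparison, we fix the hot trap, the temperatures and the times, and we vary the cold spectrum. Appendix B proves two statements.

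First, *the power has a unique maximum over all cold spectra.* Up to an additive constant, it is attained at

$$E_n^c=T_c\left(\frac{E_n^h}{T_h}+\ln u_n\right),\qquad u_n+\ln u_n=\frac{\eta_C}{T_c}E_n^h+\text{const},\tag{9}$$

where the constant is fixed by $\sum_np_n/u_n=1$. *If the hot trap has at least three distinct energies, this spectrum gives strictly more power than every undeformed cycle with the same hot trap.* Equation (9) is solved by the Lambert function. The same stationarity equation appears for centroids of the symmetrized relative entropy [17].

Second, *let the hot trap have at least five distinct energies, and take any undeformed engine with $W>0$. Every sufficiently small change of the triple $(\mathcal P,\eta,\langle\delta^2w\rangle)$ can be produced by a small displacement of five cold levels.* In particular, one can obtain simultaneously

$$\delta\mathcal P>0,\qquad\delta\eta>0,\qquad\delta\langle\delta^2w\rangle<0.\tag{10}$$

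The relative fluctuation $\langle\delta^2w\rangle^{1/2}/\langle w\rangle$ then decreases as well. This holds at every temperature ratio, and the reference engine may already have optimal frequencies.

Such displacements can be produced by a potential. For a particle between hard walls in one dimension, an explicit change of the potential moves any one eigenvalue anywhere between its neighbors and leaves all the others fixed [18].

## V. The engine under maximal power output

The deformations of Sec. IV are adapted to the temperatures. We now turn to the setting of Ref. [13], where the two shapes are fixed and only the frequencies and times are tuned. For $h\ne c$, define

$$a=\min\{\min(h_n,c_n):\ h_n\ne c_n\}.\tag{11}$$

We assume $a>1$, which means that the first excited multiplet consists of the same $g$ states in both traps. This is automatic for a spinless ideal gas in one dimension. Let $\mathcal M$ be the finite set of labels with $h_n\ne c_n$ and $\min(h_n,c_n)=a$, and put

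$$M_j=\sum_{n\in\mathcal M}|h_n-c_n|^j,\qquad j=1,2.$$

We optimize over $x,y\ge x_0$, where $x_0>0$ is arbitrary and does not enter the result. For a fixed number of particles in power-law traps with $\theta_h\ne\theta_c$, this lower bound can be dropped.

Let $x_*$ be the root in $(2,\infty)$ of

$$\eta_C^2=\frac{4M_1}{g}\,\frac{ax_*-1}{x_*(x_*-2)}\,e^{-(a-1)x_*}.\tag{12}$$

The root is unique because the right side decreases from $\infty$ to $0$.

Our main result, proved in Appendix C, is the following. *For small $\eta_C$ the power attains a global maximum. There is a $\nu>0$, depending only on the shapes, such that every global maximum has $x=x_*+O(\eta_C^\nu)$ and*

$$\eta^*=\frac{\eta_C}{2}\,\frac{(a-1)x_*+1}{ax_*-1}\,[1+O(\eta_C^\nu)],\tag{13}$$

$$\mathcal P^*=\frac{g\,\mathcal GT_h}{4\tau_{cyc}}\,\eta_C^2x_*^2e^{-x_*}\,\frac{(a-1)x_*+1}{ax_*-1}\,[1+O(\eta_C^\nu)],\tag{14}$$

$$\frac{\langle\delta^2w\rangle}{T_h\langle w\rangle}=\frac{2(ax_*-1)+x_*(x_*-2)M_2/M_1}{(a-1)x_*+1}\,[1+O(\eta_C^\nu)].\tag{15}$$

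These formulas contain all logarithmic corrections. With $L=\ln(1/\eta_C)$, Eq. (12) gives $x_*=(2L-\ln L)/(a-1)+O(1)$. Hence

$$\frac{\eta^*}{\eta_C}=\frac{a-1}{2a}+\frac{(a-1)(2a-1)}{4a^2L}+o(L^{-1}),\qquad \mathcal P^*\propto\eta_C^{2a/(a-1)}L^{(2a-1)/(a-1)}.\tag{16}$$

The ratio (15) diverges as $2M_2L/[(a-1)^2M_1]$.

For identical shapes and $x,y\ge x_0$, one has instead $\eta^*/\eta_C\to1/2$, the power is of order $\eta_C^2$, and the ratio (15) tends to $2$. Within the class considered, *the coefficient $1/2$ is therefore obtained if and only if the two shapes are identical.* Every value in $(0,1/2)$ occurs for some $a$.

The mechanism is simple. A mismatched level dissipates energy even when $T_h=T_c$. To limit this loss, the optimal engine opens its gaps until the population of that level, relative to the first excited one, is of order $\eta_C^2L$. The two-level approximation then appears to be excellent. However, the useful work is itself of second order in $\eta_C$, and the nearly empty level consumes a fraction of it that tends to $1/a$.

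Some examples follow directly from Eq. (11).

| Working substance and traps | $a$ | $\lim\eta^*/\eta_C$ |
|---|---|---|
| One particle or $N$ bosons in one dimension, $\theta=\min(\theta_h,\theta_c)$, $\theta_h\neq\theta_c$ | $\dfrac{3^\theta-1}{2^\theta-1}$ | $\dfrac{3^\theta-2^\theta}{2(3^\theta-1)}$ |
| One particle, isotropic harmonic trap and cubic box, any dimension | $2$ | $\dfrac14$ |
| $N\ge2$ spinless fermions, harmonic trap and box in one dimension | $\dfrac{4N}{2N+1}$ | $\dfrac{2N-1}{8N}$ |

The first row uses the fact that $(3^\theta-1)/(2^\theta-1)$ increases with $\theta$. In the last row, the lowest mismatched state has a fermion promoted from orbital $N-1$ to orbital $N+1$.

For the one-particle harmonic-box engine in one dimension, $g=1$ and $M_1=2/3$, and the optimal $W$ is asymptotic to $\frac3{16}T_h\eta_C^4L^3$. The first row also shows that the limits $\eta_C\to0$ and $\theta_c\to\theta_h$ do not commute.

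The new coefficient is not an artifact of Eq. (4). Consider finitely many levels, and let the isochores act by stochastic matrices $R^h$ and $R^c$ that depend continuously on the parameters. Assume that they have limits as $x,y\to\infty$ and $\eta_C\to0$, and that for a fixed $\kappa>0$

$$R^hp=p,\qquad R^cq=q,\qquad R^h_{nm}\ge\kappa p_n,\qquad R^c_{nm}\ge\kappa q_n.\tag{17}$$

Condition (17) holds for any rate equation with detailed balance in which every level reaches the ground state, within half the contact time, with probability bounded away from zero. Cascades and level-dependent rates are allowed.

Appendix D proves that *for all such kinetics, $\eta^*/\eta_C\to(a-1)/(2a)$ and $\mathcal P^*$ has the scaling in Eq. (16).* This holds at fixed contact times. It also holds after optimizing the times over any compact range on which the assumptions are uniform.

## VI. Conclusions

We have solved the near-equilibrium optimization of an Otto engine operating between two fixed trap shapes, with no truncation of the spectrum. The shape-independent law (1) is a property of the two-level truncation. In the full engine it is replaced by $\eta^*\simeq(a-1)\eta_C/(2a)$, with an anomalously small power and a logarithmically large ratio of work variance to mean work. A deformation adapted to the temperatures can nevertheless improve power, efficiency and stability together.

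The results assume population-preserving adiabatic strokes. We have not treated deformations that split the first excited multiplet ($a=1$), or general kinetics with infinitely many levels.

## Appendix A: Time evolution and work statistics

Equation (4) gives $r^B=(1-\kappa_h)r^A+\kappa_hp$ and $r^A=(1-\kappa_c)r^B+\kappa_cq$. Hence

$$r^B-r^A=\kappa_h(p-r^A)=\kappa_c(r^B-q),$$

so $r^B-r^A=\mathcal G(p-q)$. This proves the first two relations in Eq. (6).

Along a trajectory, the hot isochore redraws the label from $p$ with probability $\kappa_h$. The cold isochore redraws it from $q$ with probability $\kappa_c$. Stroke $B\to C$ delivers the work $\Delta_n$, and stroke $D\to A$ delivers $-\Delta_n$.

Between two successive redraws by the same bath, these contributions cancel. A label drawn by the hot bath and replaced by the cold bath contributes $\Delta_n$, and the reverse sequence contributes $-\Delta_n$. Up to boundary terms, the accumulated work is thus a sum of $\mathcal K$ independent terms with mean $W$ and variance $V$. Here $\mathcal K$ counts the hot-cold-hot rounds and is independent of the drawn labels. The variance of the sum is $\langle\mathcal K\rangle V+\mathrm{Var}(\mathcal K)W^2$.

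A round lasts $j_h+j_c-1$ cycles, where $j_h$ and $j_c$ are independent geometric variables with means $1/\kappa_h$ and $1/\kappa_c$. A renewal count has mean rate $1/\bar t$ and variance rate $\mathrm{Var}(t)/\bar t^{\,3}$, where $t$ is the waiting time [19]. These rates are the $\mathcal G$ and $\mathcal G_2$ of Eq. (7).

## Appendix B: Variation of the cold spectrum

Write $E_n=E_n^h$ and $u_n=p_n/q_n$. Additive constants in $\Delta_n$ do not affect Eq. (5), so we take $\Delta_n=E_n+T_c\ln q_n$ and use the $q_n$ as variables. Up to terms independent of $n$,

$$\frac{\partial Q}{\partial q_n}=-E_n,\qquad \frac{\partial W}{\partial q_n}=-\Delta_n+T_cu_n,\tag{B1}$$

$$\frac{\partial V}{\partial q_n}=(\Delta_n-\langle\Delta\rangle_q)^2+2T_c\Delta_n+2T_cu_n(\Delta_n-\langle\Delta\rangle_p).\tag{B2}$$

Each term $(p_n-q_n)(E_n+T_c\ln q_n)$ of $W$ is strictly concave in $q_n$. A normalized $q$ for which $\partial W/\partial q_n$ is independent of $n$ is therefore the unique global maximum. This condition is Eq. (9). As the constant in Eq. (9) increases, $\sum_np_n/u_n$ decreases continuously from $\infty$ to $0$, so exactly one value normalizes $q$.

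An undeformed cycle has $u_n=u_0e^{\lambda E_n}$. For $\lambda\ne0$, the function $u_0e^{\lambda E}+\lambda E$ is strictly convex, so it cannot agree with an affine function at three energies. The case $\lambda=0$ violates Eq. (9) as well. This proves the first statement of Sec. IV.

For the second statement, take an undeformed engine of efficiency $\eta_0\in(0,\eta_C)$. Then $\Delta_n=\eta_0E_n+\text{const}$ and $\lambda=(\eta_C-\eta_0)/T_c>0$. Choose five labels with distinct energies and vary their $q_n$ at fixed sum. This moves only those five cold levels.

Suppose that the differential of $(Q,W,V)$ is not onto $\mathbb R^3$. Then a nontrivial combination

$$\alpha_0+\alpha_1\frac{\partial Q}{\partial q_n}+\alpha_2\frac{\partial W}{\partial q_n}+\alpha_3\frac{\partial V}{\partial q_n}$$

vanishes at all five labels. By Eqs. (B1) and (B2), it has the form $P_2(E_n)+P_1(E_n)e^{\lambda E_n}$, where $P_j$ is a polynomial of degree at most $j$.

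If $P_1\not\equiv0$, the third derivative of this function has at most one zero, so Rolle's theorem allows the function at most four zeros. Hence $P_1\equiv0$, and then $P_2\equiv0$. The coefficient of $E^2$ gives $\alpha_3=0$. The coefficient of $e^{\lambda E}$ then gives $\alpha_2=0$, and finally $\alpha_1=\alpha_0=0$, which is a contradiction.

The map to $(Q,W,V)$ is therefore locally onto. By Eq. (6), so is the map to $(\mathcal P,\eta,\langle\delta^2w\rangle)$.

## Appendix C: Optimization near equilibrium

Set $T_h=1$, $\epsilon=\eta_C$, $s=y-x$ and $\xi=\min(x,y)$. The positive constants $K$ and $k$ may change from line to line, but they do not depend on $x$, $y$ or $\epsilon$.

Besides $W=\epsilon Q-(1-\epsilon)J$, the optimization uses two ingredients. The first is the pair of global bounds

$$Q\le K(1+\xi)e^{-\xi},\qquad J\ge k\sum_n(\sqrt{p_n}-\sqrt{q_n})^2.\tag{C1}$$

The second is the expansion, for $x\to\infty$ and $s\to0$,

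$$Q=\mathcal A\,xs\,e^{-x}[1+O(\rho)]+O(xe^{-ax}),\qquad J=(\mathcal As^2e^{-x}+\mathcal Bxe^{-ax})[1+O(\rho)],\tag{C2}$$

with $\mathcal A,\mathcal B>0$ and $\rho\to0$.

### 1. Derivation of the bounds and the expansion

The first bound follows from $Q\le x\langle h\rangle_p$ and $\langle h\rangle_p\le Ke^{-x}$ for $x\ge x_0$. For power-law traps it extends to all $x>0$, because $x\langle h\rangle_p$ has a finite classical limit. The second bound follows from the standard inequality [20]

$$D(p\|q)\equiv\sum_np_n\ln\frac{p_n}{q_n}\ge\sum_n(\sqrt{p_n}-\sqrt{q_n})^2.$$

Since the spectra are discrete, there is a $\mu\in(0,1]$ such that no $h_n$ or $c_n$ lies in $(1,1+\mu)$ or in $(a,a+\mu)$. Put $\rho=|s|+e^{-\mu x}$ and $b_n=e^{-xh_n}-e^{-yc_n}$. The excited labels fall into four groups.

1. Each of the $g$ labels with $h_n=c_n=1$ has $b_n=se^{-x}[1+O(s)]$.
2. Labels with $h_n=c_n>1$ have $|b_n|\le|s|h_ne^{-(x-1)h_n}$. Their sum is $O(|s|e^{-(1+\mu)x})$.
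3. Labels in $\mathcal M$ have $b_n=\mathrm{sgn}(c_n-h_n)e^{-ax}[1+O(\rho)]$.
4. The remaining labels have $h_n,c_n\ge a+\mu$. Their sum is $O(e^{-(a+\mu)x})$.

By the assumptions of Sec. II, the estimates for groups 2 and 4 remain valid with polynomial weights in $h_n$ and $c_n$.

Now use the identity $p_n-q_n=(b_n-q_n\sum_mb_m)/Z_h$, together with $Z_h=1+O(e^{-x})$, $\langle h\rangle_q=O(e^{-x})$ and $\langle|c-h|\rangle_q=O(e^{-ax})$. This gives

$$\sum_nh_n(p_n-q_n)=gse^{-x}[1+O(\rho)]+O(e^{-ax}),$$

$$\sum_n(c_n-h_n)(p_n-q_n)=M_1e^{-ax}[1+O(\rho)].$$

Since $yc_n-xh_n=sh_n+y(c_n-h_n)$, Eq. (C2) follows with $\mathcal A=g$ and $\mathcal B=M_1$.

### 2. Location of the maximum

Define $x_*$ by Eq. (12) with $M_1/g$ replaced by $\mathcal B/\mathcal A$, and put

$$W_0=\frac{\mathcal A}{4}\epsilon^2x_*^2e^{-x_*},\qquad \phi=\frac{\mathcal Bx_*e^{-ax_*}}{W_0}=\frac{x_*-2}{ax_*-1}\longrightarrow\frac1a.$$

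By Eq. (C2), the trial point $x=x_*$, $s=\epsilon x_*/2$ gives $W=W_0[1-\phi+o(1)]\ge\epsilon^K$. It suffices to consider points that do at least as well. For these points, Eq. (C1) implies

$$\xi\le KL,\qquad \sum_n(\sqrt{p_n}-\sqrt{q_n})^2\le K\epsilon(1+\xi)e^{-\xi}.\tag{C3}$$

In particular, $p-q\to0$ in total variation as $\epsilon\to0$.

We claim that $x,y\to\infty$. Suppose that $x\to\bar x\in(0,\infty)$ along a subsequence. Then $q_0$ has the same limit as $p_0$, strictly between $0$ and $1$, and so $y\to\bar y\in(0,\infty)$. The two limiting Gibbs distributions coincide, which means $\bar xh_n=\bar yc_n$ for all $n$. Minimizing over $n\ge1$ gives $\bar x=\bar y$, and hence $h=c$, a contradiction. The same argument applies with $x$ and $y$ exchanged.

For power-law traps without the bound $x_0$, we must also exclude $x\to0$ or $y\to0$. If one of them tends to zero, so does the other, because $p_0-q_0\to0$. Let $i$ be the first quantum number of a randomly chosen particle. By convergence of Riemann sums, a suitably rescaled $i$ has limiting density proportional to $\exp(-t^{\theta_h})$ under $p$, and to $\exp(-t^{\theta_c})$ under $q$, for $t>0$. Multiple occupancy has vanishing weight in this limit, so the statistics play no role. If $p-q\to0$, these two laws must be rescalings of each other. That is impossible for $\theta_h\ne\theta_c$, and the claim follows.

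Next, keep in Eq. (C3) only one label of the first excited multiplet, which we call $1$. The larger of $p_1$ and $q_1$ is asymptotic to $e^{-\xi}$. Therefore $p_1/q_1=1+O(\sqrt{\epsilon L})$, and $s\to0$. The expansion (C2) thus applies at every competing point.

Write $s=\epsilon xz$ and $x=x_*+t$. Inserting Eq. (C2) into $(1-\epsilon)J<\epsilon Q$ gives

$$0<z\le1+o(1),\qquad \mathcal Bxe^{-ax}\le\frac{\mathcal A}{4}\epsilon^2x^2e^{-x}[1+o(1)].$$

The second inequality reads $\phi\,e^{-(a-1)t}\le(1+t/x_*)[1+o(1)]$, which bounds $t$ from below. Comparison with the trial point gives $(1+t/x_*)^2e^{-t}\ge1-\phi-o(1)$, which bounds $t$ from above. All competing points thus lie in a fixed compact set of $(t,z)$, and the maximum exists by continuity.

### 3. Value at the maximum

On this compact set, with $\rho$ now denoting its supremum there,

$$\frac{W}{W_0}=f(t,z)+O(\rho+\epsilon),$$

$$f(t,z)=4z(1-z)\left(1+\frac t{x_*}\right)^2e^{-t}-\phi\left(1+\frac t{x_*}\right)e^{-at}.\tag{C4}$$

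The value of $\phi$ makes $(t,z)=(0,1/2)$ an exact critical point of $f$. As $\epsilon\to0$, $f$ and its first two derivatives converge uniformly to those of $4z(1-z)e^{-t}-e^{-at}/a$. This limit has a unique maximum at $(0,1/2)$, with Hessian $\mathrm{diag}(1-a,-8)$. Hence, for small $\epsilon$,

$$f(0,\tfrac12)-f(t,z)\ge k\left[t^2+(z-\tfrac12)^2\right].$$

Every maximizer of $W$ therefore has $|t|+|z-1/2|=O(\sqrt{\rho+\epsilon})$. Equations (C2) and (C4) then give

$$W=W_0(1-\phi)[1+O(\rho+\epsilon)],\qquad Q=\frac{2W_0}{\epsilon}\left[1+O(\sqrt{\rho+\epsilon})\right].\tag{C5}$$

For the kinetics (4), $\rho=O(\epsilon L+e^{-\mu x_*})$ is bounded by a positive power of $\epsilon$. This proves Eqs. (13) and (14).

For the fluctuations, write $\Delta_n=x(h_n-c_n)+c_n\Delta_1$. At the optimum, $\Delta_1=\frac12\epsilon x_*[1+O(\epsilon^\nu)]$. Up to relative errors $O(\epsilon^\nu)$, group 1 contributes $2ge^{-x}\Delta_1^2=2W_0$ to $V$, and group 3 contributes $M_2x^2e^{-ax}=\phi W_0x_*M_2/M_1$. Groups 2 and 4, the squared means, and the term $\mathcal G_2W^2$ in Eq. (6) are all smaller by positive powers of $\epsilon$. Dividing by $W$ gives Eq. (15).

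### 4. Identical shapes

For comparison we recall the tightly coupled case [3]. Let $U(x)=\langle h\rangle_p$ and $\Delta_1=x-(1-\epsilon)y$. Then

$$W=\Delta_1[U(x)-U(y)],\qquad \eta=\Delta_1/x,$$

and $W>0$ requires $x<y<x/(1-\epsilon)$. The maximum of $W$ is at least $k\epsilon^2$. Since $x^2|U'(x)|\to0$ at large $x$, the optimal $x$ stays bounded.

The condition $\partial_yW=0$ gives $s=\Delta_1[1+O(\epsilon)]$. Combining this with $\Delta_1=\epsilon x-(1-\epsilon)s$ yields $\eta^*=\epsilon/2+O(\epsilon^2)$. Moreover, $W\simeq\Delta_1^2|U'|$ and $V\simeq2\Delta_1^2|U'|$, so $V/W\to2$.

## Appendix D: General relaxation kinetics

We first check the sufficient condition stated after Eq. (17). Let $\tilde R$ be the propagator over half of the hot stroke, and suppose that $\tilde R_{0m}\ge\sqrt\kappa$ for all $m$. Detailed balance gives

$$R^h_{nm}\ge\tilde R_{n0}\tilde R_{0m}=\frac{p_n}{p_0}\tilde R_{0n}\tilde R_{0m}\ge\kappa p_n.$$

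The cold stroke is treated in the same way.

Now assume Eq. (17). Both matrices contract the $\ell^1$ norm of zero-sum vectors by a factor $1-\kappa$. The limit cycle $r^B=R^hr^A$, $r^A=R^cr^B$ is therefore unique, and

$$r^A-p=-(1-R^cR^h)^{-1}(1-R^c)(p-q),$$

$$\delta r\equiv r^B-r^A=\mathsf G(p-q),\qquad \mathsf G=(1-R^h)(1-R^cR^h)^{-1}(1-R^c).\tag{D1}$$

On zero-sum vectors, $\mathsf G$ is bounded and tends to a limit $\mathsf G_\infty$.

We redefine $Q=x\,h\cdot\delta r$ and $J=(yc-xh)\cdot\delta r$. The work per cycle is again $\epsilon Q-(1-\epsilon)J$. Parts 2 and 3 of Appendix C will give the claimed efficiency and power once Eqs. (C1) and (C2) are verified.

### 1. Global bounds

With $S$ the Shannon entropy,

$$J=[D(r^A\|p)-D(r^B\|p)]+[D(r^B\|q)-D(r^A\|q)],$$

and the first bracket equals $S(r^B)-S(r^A)-Q$.

By Eq. (17), $R^h$ is a mixture, with weights $\kappa$ and $1-\kappa$, of complete thermalization and a stochastic matrix that preserves $p$. Convexity and monotonicity of the relative entropy [20] give $D(r^B\|p)\le(1-\kappa)D(r^A\|p)$. The analogous bound holds for the cold stroke. Thus

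$$J\ge\kappa[D(r^A\|p)+D(r^B\|q)]\ge\kappa[D(r^B\|p)+D(r^B\|q)]\ge\frac\kappa2\sum_n(\sqrt{p_n}-\sqrt{q_n})^2.\tag{D2}$$

The first bracket is nonnegative, so $Q\le S(r^B)$. By Eq. (D1), $\|r^B-p\|_1\le K\|p-q\|_1$. The excited population in $r^B$ is therefore at most $Ke^{-\xi}$, and $S(r^B)\le K(1+\xi)e^{-\xi}$. This proves Eq. (C1).

### 2. Expansion

The definition of $a$ implies $\min(h_n,a)=\min(c_n,a)$ for every $n$. Introduce

$$\pi_n=e^{-x\min(h_n,a)},\qquad \|v\|_\pi=\max_n|v_n|/\pi_n.$$

Stationarity gives $R^h_{nm}\le\min(1,p_n/p_m)\le\pi_n/\pi_m$. In the same way, $R^c_{nm}\le K\pi_n/\pi_m$ for $|s|\le1$. Both matrices are therefore bounded in $\|\cdot\|_\pi$.

On zero-sum vectors, the eigenvalues of $R^cR^h$ have modulus at most $1-\kappa$. The determinant of $1-R^cR^h$ on this subspace is thus bounded away from zero. Cramer's rule, in the coordinates $v_n/\pi_n$ with $n\ge1$, shows that the inverse is bounded in $\|\cdot\|_\pi$. Hence so is $\mathsf G$.

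Let $p(y)$ denote the distribution $p$ with $x$ replaced by $y$, and let $\mathbf e_n$ be the coordinate vectors. Split $p-q=v+v'$, where

$$v=p(x)-p(y)=se^{-x}[v_1+o(1)],\qquad v_1=\sum_{n:\,h_n=1}(\mathbf e_n-\mathbf e_0),$$

$$v'=p(y)-q=e^{-ax}[v_2+o(1)],\qquad v_2=\sum_{n\in\mathcal M}\mathrm{sgn}(c_n-h_n)(\mathbf e_n-\mathbf e_0).$$

Differentiating $p(x)$ shows that $\|v\|_\pi\le K|s|$. Since $\pi_n=e^{-ax}$ whenever $h_n\ne c_n$, we obtain $(c-h)\cdot\mathsf Gv=O(|s|e^{-ax})$. It follows that

$$h\cdot\delta r=se^{-x}[\mathcal A+o(1)]+O(e^{-ax}),\qquad (c-h)\cdot\delta r=e^{-ax}[\mathcal B+o(1)],$$

with $\mathcal A=h\cdot\mathsf G_\infty v_1$ and $\mathcal B=(c-h)\cdot\mathsf G_\infty v_2$. Therefore

$$J=[\mathcal A+o(1)]s^2e^{-x}+[\mathcal B+o(1)]xe^{-ax}.\tag{D3}$$

It remains to show that both coefficients are positive. For $s=1/x$, Eq. (D2) gives $J\ge ks^2e^{-x}$. Comparison with Eq. (D3) yields $\mathcal A\ge k$.

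For $s=0$, choose $n\in\mathcal M$ and suppose first that $h_n=a<c_n$. Equation (17) gives $r_n^B\ge\kappa p_n$. Every term in $D(r\|q)=\sum_m[r_m\ln(r_m/q_m)-r_m+q_m]$ is nonnegative, and it increases with $r_m$ for $r_m>q_m$. For large $x$, therefore,

$$D(r^B\|q)\ge\kappa p_n\left[\ln\frac{\kappa p_n}{q_n}-1\right]\ge kxe^{-ax}.$$

If instead $c_n=a<h_n$, the same estimate holds for $D(r^A\|p)$, using $r_n^A\ge\kappa q_n$. In either case, Eqs. (D2) and (D3) give $\mathcal B\ge k$.

This proves Eq. (C2) with $\rho=o(1)$, and Eq. (C5) then yields $\eta^*/\eta_C\to(a-1)/(2a)$ and the stated scaling of the power. The coefficients $\mathcal A$ and $\mathcal B$ lie between positive constants, uniformly over the admitted contact times. The conclusion is therefore unchanged when those times are optimized.
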